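# The matrix Descartes theorem beyond mutually tangent spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias, Mallows and Wilks characterised $d+2$ mutually tangent spheres by one identity in their curvature-center coordinates. We extend their theorem, including its converse, to flowers with any number of petals, in every dimension $d\ge2$ and in all three constant-curvature geometries. We prove that their coordinates are, up to linear change, the only continuous ones for which their theorem holds. This answers their closing question. Finally, we show that in $\mathbb R^3$ an excess of contacts does not force any Descartes-type relation: 16 balls with algebraically independent radii can have 43 contacts. This disproves the genericity conjecture for sphere packings.

## 1. Introduction

### 1.1 Known results

Let $d\ge2$. Give $V=\mathbb R^{d+2}$ the Lorentz form
$$\langle x,x\rangle=x_1^2+\dots+x_d^2-\bar x\,x_0,\qquad x=(\bar x,x_0,x_1,\dots,x_d).$$
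The *augmented curvature-center coordinates* of a sphere with center $p$ and signed radius $r$ are $w=(|p|^2/r-r,\ 1/r,\ p/r)$. They identify oriented spheres, including hyperplanes, with $\Sigma=\{w:\langle w,w\rangle=1\}$ [W, LMW]. Two spheres *touch* (are tangent with opposite normals) exactly when $\langle w,w'\rangle=-1$ and $w'\ne-w$.

A *clique* is a list of $k\ge3$ mutually touching spheres. Its Gram matrix is $2I-J$, where $J$ is the all-ones matrix, and has signature $(k-1,1)$. A *Descartes configuration* is a clique of size $d+2$.

For $v\in V\otimes\mathbb C$ put $K(v)=-\langle v,v\rangle$. The functions $\langle w,v\rangle$ include the following.

| $v$ | $\langle w,v\rangle$ | $K(v)$ |
|---|---|---|
| $(-2,0,0,\dots,0)$ | Euclidean curvature | $0$ |
| $(-1,-1,0,\dots,0)$ | cot of the spherical radius | $1$ |
| $(-1,1,0,\dots,0)$ | coth of the hyperbolic radius | $-1$ |
| $(0,0,e_i)$ | curvature × $i$-th center coordinate | $-1$ |
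| $(0,0,1,i)$, for $d=2$ | curvature × complex center | $0$ |

Let $Q_d(x)=\sum x_i^2-\frac1d(\sum x_i)^2$. The main theorem of [LMW, Theorem 3.3], with its matrix equation written as an equality of quadratic forms, says that real vectors $w_1,\dots,w_{d+2}$ form a Descartes configuration if and only if
$$Q_d(\langle w_1,v\rangle,\dots,\langle w_{d+2},v\rangle)+2K(v)=0\quad\text{for all }v.\tag{1}$$

The strongest extensions known to me are these.

* Kocik [K] allows $d+2$ spheres with any invertible Gram matrix. Ramírez Alfonsín and Rasskin [RR] treat packings from uniform polytopes. Schwartz and Tabachnikov [ST] treat Steiner chains and spherical designs.
* Mathews and Zymaris [MZ1, MZ2] treat planar $n$-flowers, whose tangencies do not determine them up to Möbius transformations when $n>3$. Their flower equations concern Euclidean curvatures in dimension two.
* Connelly, Gortler and Theran [CGT] prove that a packing of $M$ discs with more than $2M-3$ contacts has algebraically dependent radii. So every such contact graph has some Descartes-type relation. The analogue in $\mathbb R^3$, with $3M-6$ contacts, is part of the *genericity conjecture* of Ozkan et al.; see [D, Conjecture 1.1]. Dewar [D] proved it when two touching balls touch all the others.

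### 1.2 New results

For $n\ge3$, an *$n$-flower* consists of *core* spheres $c_1,\dots,c_{d-1}$ and *petals* $w_j$, $j\in\mathbb Z/n$, such that $c_1,\dots,c_{d-1},w_j,w_{j+1}$ is a clique for every $j$. A 3-flower is a Descartes configuration. For $d=2$ the definition includes the flowers of [MZ1].

Take variables $a_1,\dots,a_{d-1},b_1,\dots,b_n,K$ and put
$$\varepsilon=3-d,\qquad s=\sum a_k,\qquad \tau=\sum a_k^2+2K,\qquad \Delta=s^2+\varepsilon\tau,$$
$$\beta(x,y)=\varepsilon xy+s(x+y)-\tau,\qquad B_j=\beta(b_j,b_{j+1}),\qquad N_j=\beta(b_j,b_j)+\Delta .$$
With $\cos\theta_j=B_j/(\sqrt{N_j}\sqrt{N_{j+1}})$, define
$$F_{d,n}(a;b;K)=\Big(\frac{N_1\cdots N_n}{\Delta^2}\Big)^{2^{n-3}}\prod_{\pm}\big(\cos\theta_n-\cos(\theta_1\pm\theta_2\pm\dots\pm\theta_{n-1})\big).\tag{2}$$
Call vectors $c_1,\dots,c_{d-1},w_1,\dots,w_n\in V$ *nondegenerate* if $c_1,\dots,c_{d-1},w_j,w_k$ are linearly independent whenever $j\neq k$.

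**Theorem 1.** *Let $d\ge2$ and $n\ge3$.*

*(a) $F_{d,n}$ is a polynomial with integer coefficients. For every fixed $K$ it has degree exactly $(n-2)2^{n-2}$ in $(a,b)$. Moreover $F_{d,3}=d\,(Q_d(a,b)+2K)$.*

*(b) Every $n$-flower satisfies*
$$F_{d,n}\big(\langle c_1,v\rangle,\dots,\langle c_{d-1},v\rangle;\ \langle w_1,v\rangle,\dots,\langle w_n,v\rangle;\ K(v)\big)=0\quad\text{for all }v\in V\otimes\mathbb C.\tag{3}$$

*(c) Conversely, any nondegenerate real vectors satisfying (3) lie in $\Sigma$ and form an $n$-flower.*

For $n=3$, identity (3) is (1). It forces linear independence because $K$ has rank $d+2$, so Theorem 1 contains the theorem of [LMW]. The rows of the table give Euclidean, spherical, hyperbolic and complex Descartes theorems for every $n$.

For a planar flower, nondegeneracy says that the petals touch the core at distinct points. It cannot be omitted in (c): for $n=4$, (3) holds whenever $w_1=w_3$. This also shows that $F_{d,n}$ need not be irreducible.

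The paper [LMW] ends by asking for a natural characterisation of the coordinate systems that yield its matrix theorems. The Lorentz model explains why those coordinates work. The next theorem shows that no others do.

**Theorem 2.** *Let $f:\Sigma\to\mathbb R$ be continuous and nonconstant. Suppose that $Q_d(f(w_1),\dots,f(w_{d+2}))$ has the same value on all Descartes configurations. Then $f=\langle\cdot,v\rangle$ for some $v\in V$.*

Thus, if continuous nonconstant coordinate functions make $\mathbf W^T\mathbf Q_d\mathbf W$ constant on Descartes configurations, each is a linear combination of the augmented curvature-center coordinates.

A flower of $M$ spheres in $\mathbb R^3$ has $3M-5$ prescribed contacts. The genericity conjecture predicts that this count alone forces a relation among the curvatures. It does not.

**Theorem 3.** *For every $k\ge1$ there is a packing of $M=14k+2$ balls in $\mathbb R^3$ whose radii are algebraically independent over $\mathbb Q$ and which has at least $43k=3M-6+k$ contacts.*

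**Borrowed ideas.** Agol observed that the planar flower variables are trigonometric functions of the angles at the core; see [MZ2]. The product in (2) is the cycle polynomial of Sturmfels and Uhler [SU], whose denominators were determined in [LMT]. The grouping of square roots in Lemma 4 is inspired by Connelly's work on flexible suspensions [C].

## 2. The polynomial

Put $h_j=s+\varepsilon b_j$ and
$$R_j=(s+b_j+b_{j+1})^2-(d-1)(\tau+b_j^2+b_{j+1}^2).$$
Direct expansion gives $N_j=(s+b_j)^2-(d-2)(\tau+b_j^2)$, and
$$\beta(x,x)\beta(y,y)-\beta(x,y)^2=-\Delta(x-y)^2,\qquad N_jN_{j+1}-B_j^2=\Delta R_j,\tag{4}$$
$$\varepsilon B_j=h_jh_{j+1}-\Delta,\qquad \varepsilon N_j=h_j^2+(\varepsilon-1)\Delta.\tag{5}$$

**Polynomiality.** Let $\Gamma_n$ be the product in (2). It is even in each $\theta_j$, so it is an integer polynomial in the $\cos\theta_j$. Up to a constant it equals $\prod\sin\frac12(\theta_1\pm\dots\pm\theta_n)$, so it is symmetric up to sign.

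Treat the $N_j$ and $B_j$ as independent variables. Changing the sign of $\sqrt{N_j}$ adds $\pi$ to two angles. This either fixes all $2^{n-2}$ factors of $\Gamma_n$ or negates them all. Hence $\Gamma_n\in\mathbb Z[B_j,N_j^{-1}]$. Pairing factors gives
$$\Gamma_n=\prod_\pm\Gamma_3\big(\cos(\theta_1\pm\dots\pm\theta_{n-2}),\cos\theta_{n-1},\cos\theta_n\big),$$
where $\Gamma_3(x,y,z)=x^2+y^2+z^2-2xyz-1$. Each of these $2^{n-3}$ factors has at most a simple pole at $N_n=0$. By symmetry,
$$E=(N_1\cdots N_n)^{2^{n-3}}\Gamma_n\in\mathbb Z[B_j,N_j].$$

Now regard $E$ as a polynomial in independent variables $\varepsilon,s,\tau,b_j$. In these variables $\Delta$ is irreducible. Near a real point with $\Delta=0$, $\varepsilon>0$ and all $h_j>0$, (5) gives $\cos\theta_j=1+O(\Delta)$. We may therefore choose complex $\theta_j=O(|\Delta|^{1/2})$, and each factor of $\Gamma_n$ in (2) is $O(\Delta)$. Such points are smooth and Zariski dense in $\{\Delta=0\}$, so $\Delta^{2^{n-2}}$ divides $E$. The quotient is integral by Gauss's lemma.

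Thus $F_{d,n}$ is an integer polynomial. If $K$ has weight 2, it is homogeneous of degree $(n-2)2^{n-2}$.

**The case $n=3$.** Here $-\Delta^2F_{d,3}=\det\big(\Delta I+(\beta(b_i,b_j))\big)$, and the matrix $(\beta(b_i,b_j))$ has rank at most 2. By (4),
$$-F_{d,3}=\Delta+\sum_i\beta(b_i,b_i)-\sum_{i<j}(b_i-b_j)^2=\Big(s+\sum b_i\Big)^2-d\Big(\tau+\sum b_i^2\Big),$$
as claimed.

**Lemma 4.** *Substitute complex polynomials for $a,b,K$, so that $\Delta$ and all $N_j,R_j$ are nonzero but $F_{d,n}=0$. Write $i\sim j$ if $R_iR_j$ is a square in the field $\Bbbk$ of rational functions. Then there are $\varphi_j$ in a finite extension $L/\Bbbk$ such that*
$$\varphi_j+2+\varphi_j^{-1}=\frac{4B_j^2}{N_jN_{j+1}}\tag{6}$$
*and $\prod_{j\in I}\varphi_j$ is a root of unity for each equivalence class $I$.*

*Proof.* In an algebraic closure, write $2\cos\theta_j=t_j+t_j^{-1}$. Some factor of (2) vanishes, so after inverting some $t_j$ we have $\prod t_j=1$. Put $\varphi_j=t_j^2$. Then (6) holds, and by (4),
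$$\varphi_j=\frac{B_j+\rho_j}{B_j-\rho_j}\quad\text{for some }\rho_j\text{ with }\rho_j^2=-\Delta R_j.$$
Let $L=\Bbbk(\rho_1,\dots,\rho_n)$, with Galois group $\mathcal G$, and write $g\rho_j=\chi_j(g)\rho_j$. Then $g\varphi_j=\varphi_j^{\chi_j(g)}$, and $\chi_i=\chi_j$ exactly when $i\sim j$. If $\chi$ is the character of $I$, orthogonality of characters gives
$$1=\prod_{g\in\mathcal G}\Big(g\prod_j\varphi_j\Big)^{\chi(g)}=\prod_{j\in I}\varphi_j^{|\mathcal G|}.\qquad\square$$

**Exact degree.** It remains to show that $F_{d,n}(a;b;0)\ne0$. For $K=0$, each $R_j$ is a nondegenerate quadratic form in the $d+1\ge3$ variables $a,b_j,b_{j+1}$. So the $R_j$ are irreducible and pairwise nonproportional.

If $F_{d,n}(a;b;0)=0$, Lemma 4 makes each $\varphi_j$ constant. By (4) and (6), $\Delta R_j$ is then a constant multiple of $N_jN_{j+1}$. But $R_j$ divides neither $N_j$ nor $N_{j+1}$, since each omits one of its variables. This proves Theorem 1(a).

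## 3. Flowers satisfy the identity

In this section and the next, $a_k=\langle c_k,v\rangle$, $b_j=\langle w_j,v\rangle$ and $K=K(v)$. So $\Delta,N_j,B_j,R_j$ are quadratic forms in $v$.

**Lemma 5.** *Let $x_1,\dots,x_k\in V$ be linearly independent, with $k\ne2$, and put*
$$D(v)=\Big(\sum\langle x_i,v\rangle\Big)^2-(k-2)\Big(\sum\langle x_i,v\rangle^2-2\langle v,v\rangle\Big).$$
*Then $\operatorname{rank}D\ge d+2-k$. Equality holds if and only if the $x_i$ have Gram matrix $2I-J$. In that case the radical of $D$ is their span.*

*Proof.* Let $G=2I-J$, so $G^{-1}=\frac12\big(I-\frac1{k-2}J\big)$. With $\xi(v)=(\langle x_i,v\rangle)_i$, we have
$$D(v)=2(k-2)\big(\langle v,v\rangle-\xi(v)^TG^{-1}\xi(v)\big).$$
So $v$ lies in the radical exactly when $v=\sum_i(G^{-1}\xi(v))_i\,x_i$. The radical is therefore contained in the span. It contains every $x_i$ exactly when their Gram matrix is $G$. $\square$

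The forms $\Delta$, $N_j$, $R_j$ are the forms $D$ of the core, the core with $w_j$, and the core with $w_j,w_{j+1}$. In particular $\Delta\ne0$ whenever the core is independent. (For $d=3$ this holds because $\Delta=s^2$.)

**Proof of Theorem 1(b).** Since (3) is a polynomial identity, it suffices to treat real timelike $v$ with $\Delta\neq0$ that lie in none of the subspaces $\operatorname{span}(c_1,\dots,c_{d-1},w_j)$.

Put $C=\sum c_k$ and $A=\sum a_kc_k-2v$. Their inner products with $c_l,\ v,\ w_j$ are, respectively,
$$C:\ \ \varepsilon,\ \ s,\ \ -(d-1);\qquad\qquad A:\ \ -s,\ \ \tau,\ \ -s-2b_j.$$
Hence the vectors
$$u_j=w_j+\frac{(\tau-sb_j)\,C-h_jA}{\Delta}$$
are orthogonal to the core and to $v$, and satisfy
$$\langle u_j,u_k\rangle=\langle u_j,w_k\rangle=\langle w_j,w_k\rangle+1+2\beta(b_j,b_k)/\Delta .$$
Thus $\langle u_j,u_j\rangle=2N_j/\Delta$ and $\langle u_j,u_{j+1}\rangle=2B_j/\Delta$.

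By the choice of $v$, the $u_j$ are nonzero vectors in a positive definite plane. Choose $\sqrt{N_j}=\sqrt{\Delta/2}\,|u_j|$. Then $\theta_j$ may be taken to be the oriented angle from $u_j$ to $u_{j+1}$. These angles sum to a multiple of $2\pi$, so a factor of (2) vanishes. $\square$

## 4. The converse

Let nondegenerate real vectors satisfy (3). The forms $\Delta,N_j,R_j$ are nonzero by Lemma 5 and the remark after it; for $d=2$, use $N_j=h_j^2$. By Lemma 5, it suffices to prove that every $R_j$ has rank one.

Put $P_j^\pm=s+b_j-(d-2)b_{j\pm1}$. Expansion gives
$$N_j-N_k=(b_j-b_k)(h_j+h_k),\qquad N_j-(d-2)\beta(b_j,b_{j\pm1})=h_jP_j^\pm,\tag{7}$$
$$R_j-R_{j-1}=(b_{j+1}-b_{j-1})(P_j^++P_j^-),\tag{8}$$
$$(d-2)R_j=(d-1)N_j-(P_j^+)^2,\qquad (d-2)R_{j-1}=(d-1)N_j-(P_j^-)^2.\tag{9}$$
For $j\ne k$, nondegeneracy makes all the linear factors in (7) nonzero.

**Step 1: $N_j$ is coprime to $B_{j-1}$, to $B_j$, and to $N_k$ for $k\ne j$.**

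If $d=2$, the linear forms $h_j$ are pairwise nonproportional. Also $B_j=h_jh_{j+1}-\Delta$, and $\Delta$ has rank at least 3, so it has no linear factor. The claim follows.

If $d\ge3$, Lemma 5 gives $\operatorname{rank}N_j\ge2$. In the case of equality, the core and $w_j$ form a clique. On its positive definite orthogonal complement, $N_j=2(d-2)\langle v,v\rangle$. So in all cases $N_j$ is irreducible over $\mathbb R$. If $N_k$, $B_{j-1}$ or $B_j$ were a multiple of $N_j$, then (7) would factor $N_j$ over $\mathbb R$. This proves coprimality over $\mathbb R$, and hence over $\mathbb C$.

**Step 2: all indices are equivalent in Lemma 4.**

Fix an irreducible complex factor of $N_j$, and extend its order of vanishing to a valuation $\nu$ of $L$. By (6), $\nu(\varphi_i)\ne0$ exactly when $B_i^2/(N_iN_{i+1})$ has negative valuation. By Step 1, this happens exactly for $i=j-1$ and $i=j$. The product over the class of $j$ has valuation zero, so $j-1\sim j$.

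A nonzero complex quadratic form is either a square or squarefree. So either all $R_j$ have rank one, and we are done, or all $R_j$ are proportional.

**Step 3: the $R_j$ are not all proportional.**

Suppose they are. If $d=2$, then (8) is nonzero and divisible by $h_j$. Thus $R_1$ has $n\ge3$ nonproportional linear factors, which is impossible.

Let $d\ge3$. Suppose $R_{j-1}=\lambda R_j$ with $\lambda\ne1$. By (9),
$$(d-1)(1-\lambda)N_j=(P_j^-)^2-\lambda(P_j^+)^2,\qquad (d-2)(1-\lambda)R_j=(P_j^-)^2-(P_j^+)^2 .$$
Since $\operatorname{rank}N_j\ge2$, the forms $P_j^\pm$ are independent, and $N_j$ and $R_j$ have rank two and the same radical. By Lemma 5, the common radical of all the $R_i$ is then $\operatorname{span}(c_1,\dots,c_{d-1},w_j)$. By nondegeneracy this can happen for at most one $j$. A cyclic sequence cannot change value exactly once, so all $R_j$ are equal.

Now (8) gives
$$(d-2)(b_{j+1}+b_{j-1})=2b_j+2s\quad\text{for all }j.$$
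For $d=3$, summing over $j$ gives $s=0$, a contradiction. For $d\ge4$, the relation becomes
$$h_{j+1}+h_{j-1}=\tfrac2{d-2}\,h_j.$$
A nonzero periodic solution requires $2/(d-2)=\zeta+\zeta^{-1}$ for a root of unity $\zeta$. So $2/(d-2)$ is an algebraic integer, and $d=4$. The recurrence then gives $h_j+h_{j+3}=0$, contradicting nondegeneracy. This proves Theorem 1(c). $\square$

## 5. Uniqueness of the coordinates

We prove Theorem 2. Let $G$ be the identity component of $O(V)$, with Lie algebra $\mathfrak g$. It acts transitively on the connected manifold $\Sigma$. By Witt's theorem, $O(V)$ is transitive on ordered Descartes configurations, and every touching pair extends to one.

**Step 1: a linear relation.** A clique $w_1,\dots,w_{d+1}$ has two completions $w,w'$ to a Descartes configuration. They satisfy $(d-1)(w+w')=2\sum w_i$, so $w'\neq\pm w$. The numbers $f(w)$ and $f(w')$ are roots of the same quadratic. Hence either $f(w)=f(w')$ or
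$$(d-1)\big(f(w)+f(w')\big)=2\sum_{i=1}^{d+1} f(w_i).\tag{10}$$
We show that (10) always holds, using the following fact.

> $(*)$ Let $X\in\mathfrak g$ with $Xw\ne0$. If $f(ge^{tX}w)$ is independent of $t$ for $g$ near $1$ and small $t$, then $f$ is constant near $w$.

To see this, consider the left-invariant vector fields that annihilate the distribution $g\mapsto f(gw)$ near $1$. They form a Lie subalgebra containing $X$ and the stabiliser $\mathfrak g_w\cong\mathfrak{so}(d,1)$. The $\mathfrak g_w$-module $\mathfrak g/\mathfrak g_w\cong w^\perp$ is irreducible, so this subalgebra is $\mathfrak g$. This proves $(*)$.

Suppose (10) fails for some clique. By continuity, $f(gw)=f(gw')$ for $g$ near $1$. Apply $(*)$ with $Xw'=0$ and $Xw\neq0$. It follows that $f$ is constant near $w$.

This property passes from $w$ to every sphere $x_1$ touching it. Indeed, extend the pair to a Descartes configuration $w,x_1,\dots,x_{d+1}$. Let $y,z$ span $\{x_2,\dots,x_{d+1}\}^\perp$, and put $X=\langle y,\cdot\rangle z-\langle z,\cdot\rangle y$. Then $X$ kills $x_2,\dots,x_{d+1}$ but not $x_1$. Move the configuration by $ge^{tX}$, with $g$ near $1$ and $t$ small. All values of $f$ other than $f(ge^{tX}x_1)$ are independent of $t$. The remaining value solves a fixed quadratic, so by continuity it too is independent of $t$. Now $(*)$ applies to $x_1$.

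The touching graph on $\Sigma$ is connected: the component of $w$ is preserved by the stabilisers of $w$ and $x_1$, which generate $G$. So $f$ is locally constant everywhere, hence constant. This contradiction proves (10).

We now use only (10). It is linear and $O(V)$-invariant, so it survives convolution with smooth bump functions on $G$. Pointwise limits of linear functions are linear. We may therefore assume that $f$ is smooth.

**Step 2: a differential equation along curves.** Fix $d$ spheres $c_1,\dots,c_d$ of a Descartes configuration. The spheres touching all of them form a spacelike curve $\gamma$, which we parametrise with unit speed. We claim that, for some constant $\omega$,
$$\gamma'''=-\omega\gamma',\qquad (f\circ\gamma)'''=-\omega\,(f\circ\gamma)'.\tag{11}$$

For $d\ge3$, the curve is a circle with center $\frac1{d-2}\sum c_i$, parallel to the Euclidean plane $\{c_i\}^\perp$. Two of its points touch when their angular separation $\ell$ satisfies $\cos\ell=1/(d-1)$. We must show that $f$ is a trigonometric polynomial of degree at most one on this circle.

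*Case $d\ge4$.* Write $\phi(\theta)$ for $f$ on the circle. By (10), $\phi(\theta+\ell)+\phi(\theta-\ell)-2\cos\ell\;\phi(\theta)$ is constant. The ratio $\ell/\pi$ is irrational, because $2/(d-1)$ is not an algebraic integer. So only the Fourier modes $0,\pm1$ occur.

*Case $d=2,3$.* Using $O(V)$, assume that $c_1,c_2$ bound a slab of width 1, so that the spheres touching both have diameter 1. Let $\phi(x)$ be the value of $f$ on the sphere of diameter 1 centered at $x\in\mathbb R^d$.

For any hyperplane $\Pi$, let $H,H'$ be the parallel hyperplanes at distance $\frac12$, oriented away from $\Pi$. For $x\in\Pi$ and a unit vector $u$ parallel to $\Pi$,
$$\phi(x+u)+\phi(x-u)-2\phi(x)=2f(H)+2f(H').\tag{12}$$
For $d=2$ this is (10). For $d=3$, take a regular unit hexagon $(e_j)$ in $\Pi$ centered at $x$. Then (10) gives
$$\phi(e_{j-1})+\phi(e_{j+1})-\phi(e_j)-\phi(x)=f(H)+f(H'),$$
and adding two consecutive equations gives (12).

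Writing $T_u$ for translation, we obtain $(T_u-1)^3\phi=0$ for every unit vector $u$. We now use the standard argument for Montel's theorem. Choose finitely many unit vectors generating a dense subgroup of $\mathbb R^d$. The translates of $\phi$ by this subgroup span a finite-dimensional space, on which the subgroup acts unipotently. By continuity, all translations preserve this space and act unipotently. So $T_u=\exp\partial_u$ there, with $\partial_u$ nilpotent, and hence $\partial_u^3\phi=0$. Thus $\phi$ is a polynomial of degree at most 2.

For $d=2$, both $\gamma$ and $f\circ\gamma$ are then quadratic in the parameter, giving (11) with $\omega=0$. For $d=3$, (12) shows that the Hessian of $\phi$ is scalar. So $\phi$ restricts to an affine function on each circle. The centers of the spheres of $\gamma$ form a circle, and (11) follows.

**Step 3: linearity.** Extend $f$ to a function $\Phi$, homogeneous of degree one, on the connected cone $\{\langle x,x\rangle>0\}$. Then $D^2\Phi_w(w,\cdot)=0$.

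Write $\gamma(0)=w$, $\gamma'(0)=T$ and $\gamma''(0)=-w+Z$. Then $Z\perp w,T$, and $Z\ne0$ because $\langle Z,c_1\rangle=-1$. The chain rule and (11) give
$$D^3\Phi_w(T,T,T)+3D^2\Phi_w(T,Z)=0 .$$
The group $O(V)$ permutes the curves $\gamma$ and is transitive on spacelike orthonormal pairs $(w,T)$. The stabiliser of such a pair acts on $\{w,T\}^\perp$ as $O(d-1,1)$, which is irreducible and contains $-I$. Hence, for every such pair,
$$D^3\Phi_w(T,T,T)=0,\qquad D^2\Phi_w(T,Z)=0\ \text{ for all }Z\perp w,T.$$

The second equation says that $D^2\Phi_w=\mu(w)\langle\cdot,\cdot\rangle$ on $w^\perp$, for some function $\mu$. Differentiate along $w\cos t+T\sin t$ and use the first equation. This shows that $\mu$ has zero derivative in all spacelike directions, so $\mu$ is constant.

Therefore $\Phi-\mu\sqrt{\langle x,x\rangle}$ has zero Hessian, and $f=\langle\cdot,v\rangle+\mu$. Substituting in (10) gives $2(d-1)\mu=2(d+1)\mu$, so $\mu=0$. $\square$

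## 6. Packings with no Descartes relation

We prove Theorem 3. Notation in this section is independent of the preceding ones. The idea is that Miquel's theorem supplies one contact for free.

### 6.1 Sixteen balls with 43 contacts

Take a triangle $z_j=te^{i\alpha_j}$, $j\in\mathbb Z/3$, and points $y_j=z_j+\lambda_j(z_{j+1}-z_j)$ on its sides. Miquel's theorem says that the three circles $C_j$ through $z_j,y_j,y_{j-1}$ have a common point $z_*$. Map the eight points $\infty,z_1,z_2,z_3,y_1,y_2,y_3,z_*$ to the unit sphere by
$$z\mapsto\frac{(2\operatorname{Re}z,\ 2\operatorname{Im}z,\ |z|^2-1)}{|z|^2+1},$$
and call their images $x_1,\dots,x_8$. These are the vertices of a combinatorial cube. Its six faces lie on the images of the three sides and of the three circles $C_j$.

Put $a=(1+t^2)^{-1/2}$. The three edges at $x_1$ have length $2a$. Take the following sixteen regions:

* the eight balls of radius $a$ centered at the $x_i$;
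* $P=\{|x|\le1-a\}$ and $Q=\{|x|\ge1+a\}$;
* for each face, with outer unit normal $\nu$, the ball with center $\sigma\nu$ and radius $|\sigma\nu-x_i|-a$. Here $x_i$ is any vertex of the face, and each face has its own parameter $\sigma$.

Each of $P,Q$ touches eight vertex balls, each face ball touches four, and three pairs of vertex balls touch. This gives $16+24+3=43$ contacts.

To check disjointness, start with an equilateral triangle, $\lambda_j=\frac12$ and $t=\sqrt2$. This gives the regular cube. After scaling by $\sqrt3$, the vertex balls have centers $(\pm1,\pm1,\pm1)$ and radius 1. Choose face balls of radius $\frac12$ centered at $(\pm\frac32,0,0)$ and its coordinate permutations. They lie in $1\le|x|\le2$, strictly between the radii $\sqrt3-1$ and $\sqrt3+1$. They miss each other and the vertex balls not on their faces. So the only further contacts are along the other nine cube edges.

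Now increase $t$ slightly. The squared lengths of those nine edges, divided by $4a^2$, are
$$\frac{3t^2}{4+t^2}\qquad\text{or}\qquad\frac{t^2(1+t^2)}{4+t^2}.$$
Both exceed 1 when $t^2>2$. Hence, on a nonempty open set of parameters, the regions have disjoint interiors and exactly 43 contacts.

Invert in a sphere of radius $\kappa^{-1/2}$ centered at a point $o$ outside all sixteen regions. The result is a packing of sixteen ordinary balls. Rotation about the third axis only shifts the $\alpha_j$, so we may write $o=\varrho e$ with $e=(0,\cos\psi,\sin\psi)$. We obtain packings for a nonempty open set $\mathcal U$ of the sixteen parameters
$$\kappa,\ \varrho,\ t,\ \psi,\ \alpha_1,\alpha_2,\alpha_3,\ \lambda_1,\lambda_2,\lambda_3,\ \text{and the six }\sigma\text{'s}.$$

### 6.2 The curvatures are independent

**Proposition 6.** *The Jacobian of the sixteen curvatures with respect to these parameters is nonzero on a dense open subset of $\mathcal U$.*

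*Proof.* A sphere with center $c$ and signed radius $r$ inverts to one of curvature $\kappa(|c-o|^2-r^2)/r$. For $Q$ we take $r=-(1+a)$.

**Face balls.** Each $\sigma$ affects only its own ball, whose curvature is
$$\kappa\Big(2a+\frac{2\sigma\,\nu\cdot(x_i-o)+\varrho^2+a^2-1}{|\sigma\nu-x_i|-a}\Big).$$
The denominator is not affine in $\sigma$. So this analytic function of $\sigma$ is nonconstant whenever $\varrho^2+a^2\ne1$. It remains to treat the other ten curvatures as functions of the first ten parameters.

**The other ten curvatures.** Put $h_i=x_i\cdot e$, $U=\kappa(1+\varrho^2-a^2)/a$ and $W=2\kappa\varrho/a$. Using $t^2=(1-a^2)/a^2$, we find
$$b_i=U-Wh_i,\qquad b_P+b_Q=\frac{2U}{t^2},\qquad b_Pb_Q=\frac{W^2-U^2}{t^2}.\tag{13}$$

Let $\ell_j=|z_{j+1}-z_j|$. The powers of $z_j,z_{j+1},z_{j-1}$ with respect to $C_j$ are $0$, $(1-\lambda_j)\ell_j^2$ and $\lambda_{j-1}\ell_{j-1}^2$. Differences of power functions are affine. So the barycentric coordinates $\xi_j$ of $z_*$ satisfy the linear system
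$$\sum\xi_j=1,\qquad (1-\lambda_j)\ell_j^2\,\xi_{j+1}+\lambda_{j-1}\ell_{j-1}^2\,\xi_{j-1}\ \text{ is independent of }j.$$
This system is nonsingular at the regular cube. It is also nonsingular at $\lambda=0$, where $\xi_{j+1}$ is proportional to $\ell_j^{-2}$.

The ten curvatures therefore extend as quotients of real-analytic functions to the connected domain
$$\kappa,\varrho,t>0,\qquad \alpha_1<\alpha_2<\alpha_3<\alpha_1+2\pi,\qquad \psi,\lambda_j\in\mathbb R.$$
It suffices to find one point of this domain where their Jacobian is nonzero. That point need not describe a packing.

**A test point.** Take $\psi=0$, $\lambda=0$ and
$$z_1=p+iq,\qquad z_2=-p+iq,\qquad z_3=-p-iq,\qquad p,q>0.$$
Then $t^2=p^2+q^2$, and the height $h$ of the image of $z$ is $2\operatorname{Im}z/(1+|z|^2)$. Hence
$$(h_1,\dots,h_7)=\frac{2q}{1+t^2}\,(0,1,1,-1,1,1,-1).$$
Also $(\xi_1:\xi_2:\xi_3)=(t^{-2}:p^{-2}:q^{-2})$. So $h_8$ is a positive analytic multiple of $q^4+p^2q^2-p^4$. Choose $p,q$ with $q^4+p^2q^2=p^4$ and $t\ne1$. Note that $q<p$.

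The Jacobian of $(h_1,\dots,h_7)$ with respect to $(\psi,\alpha_j,\lambda_j)$ is triangular. Up to nonzero factors, its diagonal entries are
$$1,\quad p,\ p,\ p,\quad p^2q,\quad q(1+p^2-q^2),\quad q(1-t^2).$$
All are nonzero. So $\kappa,\varrho,t,h_1,\dots,h_7$ are local coordinates, and $h_8=H(t,h_1,\dots,h_7)$ for an analytic function $H$.

Varying $q/p$ with $t$ fixed rescales $(h_1,\dots,h_7)$ and moves $h_8$ through a simple zero. Thus, at the test point,
$$H=0,\qquad \sum_{i=1}^7h_i\,\partial_iH\ne0.\tag{14}$$

Let a tangent vector $\delta$ annihilate all ten curvatures. Put $\eta=\delta t/t$ and $m=U/W=(1+\varrho^2-a^2)/(2\varrho)$. Differentiating (13) gives
$$\delta U=2U\eta,\qquad W\,\delta W=(U^2+W^2)\eta,\qquad \delta h_i=\big(2m-(1+m^2)h_i\big)\eta\quad(1\le i\le8).$$
Substituting into $h_8=H$ yields
$$\eta\Big(t\,\partial_tH+2m\Big(\sum\partial_iH-1\Big)-(1+m^2)\sum h_i\,\partial_iH\Big)=0 .$$
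The function $H$ does not depend on $\varrho$. Choose $\varrho>1$ large, so that $m$ is large. By (14) the bracket is nonzero, so $\eta=0$. Then $\delta t$, $\delta h_i$, $\delta U$ and $\delta W$ all vanish. Since $\partial m/\partial\varrho>0$, also $\delta\varrho=\delta\kappa=0$. Thus $\delta=0$. $\square$

Call a packing *free* if every sufficiently close vector of radii is realised by a nearby packing with the same contacts. By the inverse function theorem, the packings in Proposition 6 are free. Algebraically independent vectors are dense, so Theorem 3 holds for $k=1$.

### 6.3 Arbitrarily large excess

Before inverting, choose a vertex ball $Y$. Take $o$ in the common tangent plane of $P$ and $Y$, at a small distance $\epsilon$ from their contact point, and take $\kappa=1$.

After inversion, the other fourteen balls stay within a bounded distance of $o$ as $\epsilon\to0$. The axis through the centers of the images of $P$ and $Y$ is at distance $1/\epsilon$ from $o$. So for small $\epsilon$, the fourteen balls lie inside a wedge about this axis of angle less than $2\pi/k$. This is an open condition, so by Proposition 6 some free packing satisfies it.

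Choose $k$ packings close to this one, with the same two radii for $P$ and $Y$, and with all $14k+2$ radii algebraically independent. By small rigid motions, make their copies of $P$ and $Y$ coincide. Rotate the $k$ clusters of fourteen balls about the axis into consecutive disjoint wedges. Rotation about the axis fixes $P$ and $Y$, so this is a packing with $1+42k$ contacts.

For $j=2,\dots,k$ in turn, rotate cluster $j$ towards cluster $j-1$ until it first touches an earlier cluster. This must happen, because the nearly congruent clusters would overlap if aligned. We gain at least $k-1$ contacts and change no radius. The total is at least $43k$. $\square$
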